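# Optimality of the Karhunen–Loève basis for average best $m$-term approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mallat and Zeitouni conjectured in 2000 that the Karhunen–Loève basis minimizes the average best $m$-term approximation error of a Gaussian vector. This was known for $m=1$. We prove it for every $m$ once the dimension is large in terms of the condition number, and for a class of ill-conditioned covariances that includes the random walk. For arbitrary covariance, we show that the Karhunen–Loève basis with $m+2$ terms is at least as good as every orthonormal basis with $m$ terms. We also prove an exact multiplicative form of the conjecture, which settles $m=n-1$. The original conjecture in full generality remains open.

## 1. Introduction

Let $y_1^*\ge y_2^*\ge\cdots$ be the rearranged moduli of the coordinates of $y$, and put
$$\sigma_m(y)_q=\Big(\sum_{j>m}(y_j^*)^q\Big)^{1/q},\qquad R_m(y)=\sigma_m(y)_2^2 .$$
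Vybíral [V] studied averages of $\sigma_m(y)_q$ over random models of signals, in a fixed basis. We ask which basis makes the average smallest for a Gaussian signal.

Let $Y\sim N(0,\Sigma)$ be the coefficient vector of the signal in an arbitrary orthonormal basis of $\mathbb R^n$. Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $\Sigma$. In the eigenbasis, or Karhunen–Loève basis, the coefficient vector is $X=(\sqrt{\lambda_j}\,g_j)_j$, with independent standard normal $g_j$. The Mallat–Zeitouni conjecture ([MZ]; Open Problem 1.1 in [B]) states that
$$\mathbb E R_m(X)\le \mathbb E R_m(Y),\qquad 1\le m<n. \tag{MZ}$$

### Previous results

- Mallat and Zeitouni [MZ] proved the case $m=1$ by comparing $Y$ with independent variables of the same variances. An example of van Handel shows that this comparison fails for $n=3$, $m=2$; see also [K].
- Litvak and Tikhomirov [LT] proved (MZ) up to an unspecified universal factor. For $m=n-1$, the factor $6$ follows from Gordon, Litvak, Schütt and Werner [GLSW].
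- Gao, Ji and Liu [GJL] proved that the retained energy $\mathbb E\sum_{j\le m}(Y_j^*)^2$ is at most $1+O(m^{-1/2})$ times that of $X$.

To our knowledge, no range of $m>1$ had been settled exactly.

### New results

**Theorem A.** For every $\kappa\ge1$ there is $n_0(\kappa)$ such that (MZ) holds for all $m$ whenever $n\ge n_0(\kappa)$ and $\lambda_1\le\kappa\lambda_n$.

The next theorem allows arbitrarily large condition numbers.

**Theorem B.** For every $K\ge1$ there is $k_0(K)$ such that (MZ) holds whenever $\lambda_n>0$ and
$$\sum_j\mathbb P(X_j^2>K\lambda_n)\le m\le n-k_0(K).$$

For example, take $n$ consecutive samples of a stationary Gaussian sequence, with $n$ large. If the spectral density is bounded above and away from zero, Theorem A gives (MZ) for all $m$. If it is only bounded away from zero, Theorem B and Markov's inequality give (MZ) for $\varepsilon n\le m\le(1-\varepsilon)n$, for any fixed $\varepsilon>0$. The same range is covered for the Gaussian random walk, where $1/4\le\lambda_j\le C(n/j)^2$.

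The remaining two theorems make no assumption on the covariance.

**Theorem C.** The following hold for all $n$ and $m$, and also for Gaussian vectors in a separable Hilbert space.

1. $\mathbb E R_{m+2}(X)\le \mathbb E R_m(Y)$. More generally, if $0<q\le2$ and $S$ is any random index set with $\mathbb E|S|\le m$, then
$$\mathbb E\,\sigma_{m+\lceil q\rceil}(X)_q^q\le\mathbb E\sum_{i\notin S}|Y_i|^q .$$
2. $\mathbb E R_m(X)\le \mathbb E R_m(Y)+2\,\mathbb E (X_{m+1}^*)^2$.
3. $\mathbb E R_m(X)\le 6\,\mathbb E R_m(Y)$.

Part 2 improves the factor of [GJL] to $1+2/m$. Part 3 replaces the factor of [LT] by $6$.

If $\lambda_j\asymp j^{-\alpha}$ for all $j\ge 1$, with $\alpha>1$, as for Brownian motion, part 2 gives (MZ) up to a factor $1+O(1/m)$. Indeed, $\mathbb E(X_{m+1}^*)^2\le\frac2m\sum_{j>m/2}\lambda_j=O(m^{-\alpha})$, while $\mathbb ER_m(X)\ge m\lambda_{8m}$ by (2) below and Jensen's inequality.

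**Theorem D.** The vectors $X$ and $Y$ can be coupled so that, almost surely,
$$\prod_{j>m}X_j^*\le\prod_{j>m}Y_j^*\qquad\text{for all }0\le m<n.$$
In particular, (MZ) holds for $m=n-1$. Together with [MZ], this proves the conjecture for $n\le3$.

The proofs of Theorems A and B weigh two effects of a rotation. It averages the variances, which increases the error. It also creates dependence, which may decrease the error. We show that the first effect dominates, however small the rotation is.

Throughout, $g$ is standard normal with density $\varphi$, the symbol $\prec$ denotes majorization, and $k=n-m$. We write
$$a_i=\operatorname{Var}Y_i=\sum_jw_{ij}\lambda_j,$$
where the squared inner products $w_{ij}$ between the two bases form a doubly stochastic matrix.

## 2. Proof of Theorem C

Since $\mathbb P(|g|\le x)\le2\varphi(0)x$ and $\mathbb P(|g|>x)\le e^{-x^2/2}$, we have
$$\mathbb P(|g|\le x)\,\mathbb P(|g|>x)\le 2x\varphi(x),\qquad x\ge0. \tag{1}$$

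By monotone convergence, we may keep only finitely many coordinates of $X$, all of positive variance, while leaving $Y$ unchanged. Put
$$N(s)=\#\{j:|X_j|^q>s\},\qquad \nu(s)=\mathbb EN(s),\qquad L=\int_0^\infty(\nu(s)-m)_+\,ds .$$
For every integer $r\ge0$,
$$\sigma_r(X)_q^q=\int_0^\infty (N(s)-r)_+\,ds. \tag{2}$$

**A lower bound for every basis.** This step is the threshold relaxation used in [GJL]. For $t\ge0$,
$$\sum_{i\notin S}|Y_i|^q\ge\sum_i\min(|Y_i|^q,t)-t|S|.$$
The function $\lambda\mapsto\mathbb E\min(\lambda^{q/2}|g|^q,t)$ is concave and nonnegative. By Jensen's inequality, the right side therefore has mean at least
$$\sum_j\mathbb E\min(|X_j|^q,t)-mt=\int_0^t(\nu(s)-m)\,ds .$$
Since $\nu$ decreases, the supremum over $t$ gives
$$\mathbb E\sum_{i\notin S}|Y_i|^q\ge L. \tag{3}$$

**Parts 1 and 2.** Let $p_j(s)=\mathbb P(|X_j|^q>s)$ and $P(s)=\mathbb P(N(s)>r)$. Let $N_j(s)$ be the count with coordinate $j$ omitted. By (1), $p_j(1-p_j)\le-qs\,p_j'$. Independence gives
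$$\operatorname{Cov}\big(N,\mathbf 1_{N>r}\big)=\sum_jp_j(1-p_j)\,\mathbb P(N_j=r)\le-qs\sum_jp_j'\,\mathbb P(N_j=r)=-qsP'(s).$$
Hence $\mathbb E(N-r)_+\le(\nu-r)P-qsP'$. Integrating by parts,
$$\mathbb E\,\sigma_r(X)_q^q\le\int_0^\infty(\nu(s)-r+q)\,P(s)\,ds .$$
For $r=m+\lceil q\rceil$ the right side is at most $L$, so (3) proves part 1. For $r=m$ and $q=2$ we get
$$\mathbb ER_m(X)\le L+2\,\mathbb E(X_{m+1}^*)^2, \tag{4}$$
which proves part 2.

**Part 3.** Take $q=2$. We show that $\mathbb ER_m(X)\le6L$. We may assume that $m\ge1$ and that $X$ has $m+k$ coordinates with $k\ge1$. Rescale so that $\nu(1)=m$. Then
$$\sum_j\mathbb P(|X_j|\le1)=k,\qquad L=\sum_j\mathbb E[X_j^2;|X_j|\le1].$$

Discard all coordinates with $\lambda_j<1$. Since $\mathbb E[g^2;|g|\le1]>1/6$, each costs at most six times its contribution to $L$. If $h>0$ further coordinates must be discarded, choose the $h$ smallest of those remaining.

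For a remaining coordinate, the density of $|X_j|$ is at most $r_j=\sqrt{2/(\pi\lambda_j)}\le1$. The sum of these densities is at most $Q=\sum r_j$, and it has mass at least $h$ on $[0,1]$. So $Q\ge h$, and these coordinates contribute at least
$$\int_0^{h/Q}Qu^2\,du=\frac{h^3}{3Q^2}$$
to $L$.

By log-concavity of its tail, $|X_j|$ is stochastically dominated by an exponential clock of rate $r_j$. After $l<h$ of these independent clocks have rung, the remaining rate is at least $Q-l\ge(h-l)Q/h$. The first $h$ ringing times are therefore dominated by the order statistics of $h$ independent exponentials of rate $Q/h$. Their squares have expected sum at most $2h^3/Q^2$, which is six times the bound above. ∎

## 3. Three lemmas and the proof of Theorem D

From now on $n<\infty$. Theorem D is trivial for singular $\Sigma$, so assume that $\Sigma$ is positive definite. Write $Y_{<i}=(Y_1,\dots,Y_{i-1})$ and $d_i=\operatorname{Var}(Y_i\mid Y_{<i})$. Then $\lambda_n\le d_i\le a_i\le\lambda_1$.

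**Lemma 1.** We have $(\log d_i)\prec(\log\lambda_i)$. Moreover, there are variables $0\le\xi_i\le|Y_i|$ such that $\xi_i$ is a function of $Y_1,\dots,Y_i$, is independent of $Y_{<i}$, and has the law of $\sqrt{d_i}\,|g|$. In particular, the $\xi_i$ are independent.

*Proof.* The Cholesky factor of $\Sigma$ has eigenvalues $\sqrt{d_i}$ and singular values $\sqrt{\lambda_i}$. The first claim is thus Weyl's inequality between eigenvalues and singular values [W].

Let $F_i(\cdot\mid Y_{<i})$ be the conditional distribution function of $|Y_i|$, and let $G_i$ be the distribution function of $\sqrt{d_i}|g|$. Shifting a centered normal variable lowers the probability of every symmetric interval, so $F_i\le G_i$. The variable $F_i(|Y_i|\mid Y_{<i})$ is uniform and independent of $Y_{<i}$. Take $\xi_i$ to be its image under $G_i^{-1}$. ∎

**Proof of Theorem D.** The variables $\zeta_i=\log|g_i|$ have a log-concave density, proportional to $\exp(u-e^{2u}/2)$. We use a classical fact, in the spirit of Marshall and Olkin [MO]: if $b\prec b'$, there are copies $\zeta,\zeta'$ of this vector with $b+\zeta\prec b'+\zeta'$ almost surely.

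To prove it, recall that majorization is generated by finitely many two-coordinate transfers. So it suffices to treat $n=2$. Given $\zeta_1+\zeta_2$, the difference $\zeta_1-\zeta_2$ has an even log-concave density. Hence $|\zeta_1-\zeta_2+\theta|$ is conditionally stochastically increasing in $|\theta|$. We can therefore couple the two pairs with equal sums and ordered absolute differences.

By this fact and Lemma 1, we can couple so that $(\log\xi_i)\prec(\log|X_i|)$ and $\xi_i\le|Y_i|$. Comparing sums of the smallest entries proves the theorem. ∎

For a vector $H$, put
$$N_H(s)=\#\{j:H_j^2>s\},\qquad \nu_H=\mathbb EN_H,\qquad \tau(H)=(H_m^*)^2 .$$
Then $\tau(H)>s$ exactly when $N_H(s)\ge m$. By (2), appending one coordinate $y$ gives
$$R_m(H,y)=R_m(H)+\min(y^2,\tau(H)). \tag{5}$$

Let $p_s(\lambda)=\mathbb P(\lambda g^2>s)$ and $\gamma_s(\lambda)=\mathbb E\min(\lambda g^2,s)$. With $x=\sqrt{s/\lambda}$ and primes denoting $\lambda$-derivatives,
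$$\begin{gathered}-\partial_sp_s=\frac{x\varphi(x)}s,\qquad p_s'=\frac{x\varphi(x)}\lambda,\qquad p_s''=\frac{x(x^2-3)\varphi(x)}{2\lambda^2},\\ \gamma_s'=2\int_0^xu^2\varphi(u)\,du,\qquad \gamma_s''=-\frac{x^3\varphi(x)}\lambda .\end{gathered} \tag{6}$$

We compare $Y$ with a vector of independent Gaussian mixtures. Let $\mathbb P(\Lambda_i=\lambda_j)=w_{ij}$ and $V_i=\sqrt{\Lambda_i}\,g_i$. Here all $\Lambda_i,g_i$ are independent of each other and of $Y$. Then
$$\mathbb E\Lambda_i=a_i,\qquad \operatorname{Var}\Lambda_i=\sum_{j\ne i}\Sigma_{ij}^2,\qquad \nu_V=\nu_X .$$

**Lemma 2.** $\mathbb ER_m(V)\ge\mathbb ER_m(X)$.

*Proof.* We use Hoeffding's argument [H]. Let $N$ be a sum of independent Bernoulli variables with parameters $\pi_i$. For fixed $\pi_1+\pi_2$, the quantity $\mathbb E(N-m)_+$ is affine in $\pi_1\pi_2$. Its slope is an expected second difference of a convex function, and so is nonnegative. Thus $\mathbb E(N-m)_+$ is Schur-concave in $\pi$.

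Since $w$ is doubly stochastic, $(\mathbb P(V_i^2>s))_i\prec(p_s(\lambda_j))_j$. Now integrate over $s$. ∎

**Lemma 3.** Let $P_s=\mathbb P(Y_i^2>s\mid Y_{<i})$, $a=a_i$ and $\rho^2=1-d_i/a$. Then
$$\operatorname{Var}P_s\le\frac{2s}{\pi a}\Big(\frac1{\sqrt{1-\rho^4}}-1\Big)\exp\Big(-\frac{s}{a(1+\rho^2)}\Big).$$

*Proof.* Put $x^2=s/a$. Let $J(r)=\mathbb P(|g|>x,|g'|>x)$ for standard normals of correlation $r$. Two conditionally independent copies of $Y_i$ have correlation $\rho^2$, so $\operatorname{Var}P_s=J(\rho^2)-J(0)$. The derivative of a bivariate normal orthant probability in $r$ is the density at the corner (Plackett's identity). Therefore
$$J'(r)=\frac{e^{-x^2/(1+r)}-e^{-x^2/(1-r)}}{\pi\sqrt{1-r^2}}\le\frac{2rx^2e^{-x^2/(1+r)}}{\pi(1-r^2)^{3/2}}.$$
Integrate over $[0,\rho^2]$. ∎

## 4. Proof of Theorem B

In this section $c,C>0$ depend only on $K$. Limits are taken as $k\to\infty$ and are uniform in all data other than $K$.

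Write $\nu=\nu_X$ and rescale so that $\nu(1)=m$. The hypothesis gives $\lambda_n\ge1/K$. We have
$$k=\sum_j(1-p_1(\lambda_j))\le\sum_j\lambda_j^{-1/2}.$$
By (6) and the concavity of $x\mapsto\mathbb P(|g|\le x)$,
$$-\nu'(s)\ge ck\quad\text{and}\quad n-\nu(s)\le2k\qquad\text{for }s\in[\tfrac12,2]. \tag{7}$$

**Claim.** Suppose $H$ has $n$ or $n-1$ independent coordinates, and $|\nu_H-\nu|\le C$ on $[\frac12,2]$. Then $\tau(H)\to1$ in probability. If each $|H_j|$ is distributed as the modulus of a centered normal variable, then also $\mathbb E|\tau(H)^{3/2}-1|\to0$.

*Proof.* On this interval $\operatorname{Var}N_H(s)\le2k+C$. The first statement follows from (7) and Chebyshev's inequality at $s=1\pm\varepsilon$.

For the second, let $s>2$ and $z=\sqrt{2/s}$. By (1), the odds $p_s/(1-p_s)$ are at most $z$ times the odds at level $2$. Multiplying all odds by $z$ tilts the law of $M=N_H(2)$ by $z^M$. By Jensen's inequality and (7),
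$$\mathbb P(\tau(H)>s)\le\frac{\mathbb E[z^M;M\ge m]}{\mathbb Ez^M}\le z^{\,m-\nu_H(2)}\le(2/s)^{ck}.$$
This gives uniform integrability. ∎

Define the nonnegative quantities
$$A_i=\mathbb E\Lambda_i^{-1/2}-a_i^{-1/2},\qquad A=\sum_iA_i,\qquad b_i=d_i^{-1/2}-a_i^{-1/2}.$$
Lemma 1 and the convexity of $e^{-u/2}$ give $\sum d_i^{-1/2}\le\sum\lambda_j^{-1/2}$. That is,
$$\sum_ib_i\le A. \tag{8}$$
This inequality bounds the dependence in $Y$ by the averaging of the variances.

Let $s\in[\frac12,2]$. By (6), on $[1/K,\infty)$ the function $\gamma_s(\lambda)+c\lambda^{-1/2}$ is concave, and the functions $C\lambda^{-1/2}\pm p_s(\lambda)$ are convex. Thus
$$\gamma_s(a_i)-\mathbb E\gamma_s(\Lambda_i)\ge cA_i,\qquad |p_s(a_i)-\mathbb Ep_s(\Lambda_i)|\le CA_i. \tag{9}$$
For all $s>0$, (6) also gives
$$0\le p_s(a_i)-p_s(d_i)\le\sqrt s\,b_i. \tag{10}$$

**Large $A$.** The Claim gives $\mathbb E(X^*_{m+1})^2\le\mathbb E\tau(X)\le2$ for large $k$. By the threshold bound at $t=1$, then (9) and (4),
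$$\mathbb ER_m(Y)\ge\sum_i\gamma_1(a_i)-m\ge L+cA\ge\mathbb ER_m(X)-4+cA .$$
This proves (MZ) unless $A\le C$.

**Bounded $A$.** Assume $A\le C$, and let $Z=(\sqrt{a_i}\,g_i)_i$. Consider any vector with independent coordinates whose $i$-th coordinate has the law of $\xi_i$, $Z_i$ or $V_i$. By (8)–(10), the Claim applies to this vector with any one coordinate omitted. We make three comparisons, each by replacing one coordinate at a time and using (5).

(a) In passing from $V$ to $Z$, the $i$-th increment is $\mathbb E[\gamma_\tau(a_i)-\gamma_\tau(\Lambda_i)]$, where $\tau$ is independent of $\Lambda_i$. Given $\tau$, the increment is nonnegative by concavity, and it is at least $cA_i$ if $\tau\in[\frac12,2]$. Hence
$$\mathbb ER_m(Z)-\mathbb ER_m(V)\ge cA .$$

(b) Put $B=\sum_i\int_0^1(p_s(a_i)-p_s(d_i))\,ds$. In passing from $\xi$ to $Z$, the $i$-th increment is $\mathbb E\int_0^\tau(p_s(a_i)-p_s(d_i))\,ds$. By (10), the Claim and (8),
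$$\mathbb ER_m(Z)-\mathbb ER_m(\xi)\le B+o(1)A .$$

(c) Pass from $\xi$ to $|Y|$ in the coupling of Lemma 1. Coordinates only increase, so the threshold at step $i$ is at least $\tau_i=\tau((\xi_j)_{j\ne i})$. The $i$-th increment therefore has mean at least
$$\int_0^1\mathbb P(\xi_i^2\le s<Y_i^2,\ \tau_i>s)\,ds=\int_0^1\mathbb E\big[(P_s-p_s(d_i))\mathbf 1_{\tau_i>s}\big]\,ds .$$
For the equality, condition on $Y_{<i}$ and $(\xi_j)_{j>i}$. These determine $\tau_i$, and $(\xi_j)_{j>i}$ is independent of $(Y_1,\dots,Y_i)$.

Comparing the two sides near $\rho=0$ and $\rho=1$ shows that
$$(1-\rho^4)^{-1/2}-1\le C\big((1-\rho^2)^{-1/2}-1\big)^2,\qquad 0\le\rho<1 .$$
So Lemma 3 and (10) give $\|P_s-p_s(d_i)\|_2\le Cb_i$ for $s\le1$. By Cauchy–Schwarz, removing the indicator changes the integral by at most
$$Cb_i\int_0^1\mathbb P(\tau_i\le s)^{1/2}ds=o(1)\,b_i .$$
Summing over $i$ and using (8),
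$$\mathbb ER_m(Y)-\mathbb ER_m(\xi)\ge B-o(1)A .$$

Together, (a)–(c) give $\mathbb ER_m(Y)-\mathbb ER_m(V)\ge(c-o(1))A\ge0$. Lemma 2 finishes the proof. ∎

## 5. Proof of Theorem A

Rescale so that $1\le\lambda_j\le\kappa$. In this section $c,C>0$ depend only on $\kappa$, and $n$ is large in terms of $\kappa$.

### 5.1 Few discarded coordinates

We prove (MZ) for $k\le c_0n$, where $c_0=c_0(\kappa)\le\frac12$ is small. The case $k=1$ is Theorem D, so let $k\ge2$. By Lemma 1, it suffices to show that
$$b\mapsto\mathbb ER_m\big((e^{b_i/2}g_i)_i\big)$$
is Schur-concave on $[0,\log\kappa]^n$. We may vary two coordinates at a time.

Put $z_i=e^{b_i}g_i^2$. Let $\alpha\le\beta$ be the $(k-1)$-th and $k$-th smallest of $z_3,\dots,z_n$. By (2), up to a term not involving $z_1,z_2$, the error equals
$$\min(z_1,\alpha)+\min(z_2,\alpha)+\int_\alpha^\beta\mathbf 1_{z_1>s}\mathbf 1_{z_2>s}\,ds .$$
Since $\log g^2$ has a log-concave density, $u\mapsto p_s(e^u)$ is log-concave. The mean of the integral is therefore Schur-concave in $(b_1,b_2)$.

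It remains to show that $u\mapsto\mathbb E\gamma_\alpha(e^u)$ is concave for $u\ge0$. Put $\lambda=e^u$ and $x^2=\alpha/\lambda$. By (6) and $\varphi(x)\ge\varphi(0)(1-x^2/2)$, its second derivative is
$$\lambda\,\mathbb E\Big[2\int_0^xt^2\varphi(t)\,dt-x^3\varphi(x)\Big]\le\frac{\varphi(0)}{\sqrt\lambda}\Big(\frac12\mathbb E\alpha^{5/2}-\frac13\mathbb E\alpha^{3/2}\Big).$$

Markov's inequality gives $\mathbb P(\sqrt\alpha\le t)\le nt/(k-1)$, so $\mathbb E\alpha^{3/2}\ge c(k/n)^3$.

On the other hand, each $\sqrt{z_i}$ is stochastically dominated by $C$ times a standard exponential. Hence $\sqrt\alpha$ is dominated by $C\sum_{l<k}E_l/(n-1-l)$, with $E_l$ standard exponential. Minkowski's inequality gives $\mathbb E\alpha^{5/2}\le C(k/n)^5$.

The second derivative is thus negative when $c_0$ is small enough.

### 5.2 Many discarded coordinates

Let $k>c_0n$. We replace $Y_i$ by $V_i$ for $i=n,n-1,\dots,1$, and show that no step increases the mean error. Lemma 2 then gives (MZ).

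Fix $i$ and set
$$H=(Y_1,\dots,Y_{i-1},V_{i+1},\dots,V_n),\qquad\tau=\tau(H),\qquad\nu=\nu_H .$$
Write $a=a_i$, $\Lambda=\Lambda_i$, $\delta^2=\operatorname{Var}\Lambda$ and $\psi_s(\lambda)=\mathbb E(\lambda g^2-s)_+=\lambda-\gamma_s(\lambda)$. By (5) and $\mathbb EY_i^2=\mathbb EV_i^2$, we must prove
$$\mathbb E(Y_i^2-\tau)_+\le\mathbb E\psi_\tau(\Lambda). \tag{11}$$

Let $\rho\ge0$ be as in Lemma 3. If $\rho=0$, then $Y_i$ is independent of $H$, and (11) is Jensen's inequality. So assume $\rho>0$. The covariance of $Y_{<i}$ is at least the identity, so Gaussian regression gives
$$\rho^2\le a\rho^2\le\sum_{j<i}\Sigma_{ij}^2\le\delta^2 .$$
Also, $1-\rho^2=d_i/a\ge1/\kappa$.

**Step 1: locating $\tau$.** The form of the $\chi^2_1$ density gives
$$\nu(s+u)\le e^{-u/(2\kappa)}\nu(s),\qquad s,u\ge0. \tag{12}$$

We use the inequality of Chen, Dafnis and Paouris [CDP, Theorem 1(i)]. If a centered Gaussian vector $G$ has covariance $T\le\kappa\operatorname{diag}(T)$, then for nonnegative measurable $f_j$,
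$$\mathbb E\prod_jf_j(G_j)\le\prod_j\big(\mathbb Ef_j(G_j)^\kappa\big)^{1/\kappa}.$$
Apply this to $Y_{<i}$, and Jensen's inequality to the $V_j$. We obtain
$$\mathbb Ee^{\theta N_H(s)/\kappa}\le\exp\big((e^\theta-1)\nu(s)/\kappa\big),\qquad\theta\in\mathbb R. \tag{13}$$
So $N_H(s)/\kappa$ obeys the Chernoff bounds of a Poisson variable with mean $\nu(s)/\kappa$.

Put $\ell=\log n$. Let $s_0$ be the least $s\ge0$ with $\nu(s)\le2m+\ell^2$, and define $s_1>s_0$ by $\nu(s_1)=m/4$. Then
$$s_1\le C\ell,\qquad s_1-s_0\le C\log\ell,\qquad \mathbb P(\tau\le s_0)\le e^{-c\ell^2},\qquad\mathbb P(c\le\tau\le s_1)\ge\tfrac12. \tag{14}$$
The first two bounds follow from (12). The third is trivial if $s_0=0$, and follows from (13) otherwise. For the fourth, Markov's inequality gives $\mathbb P(\tau>s_1)\le\frac14$. Moreover, $\tau\le s$ requires $k$ coordinates with $H_j^2\le s$, so $\mathbb P(\tau\le s)\le n\sqrt s/k\le\sqrt s/c_0$.

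**Step 2: $\tau$ depends little on $Y_i$.** Let $U=\mathbb E[Y_i\mid Y_{<i}]/(\sqrt a\rho)$, a standard normal variable. Gaussian regression gives
$$Y_i=\sqrt a\big(\rho U+\sqrt{1-\rho^2}\,G\big),\qquad H=H^0+Uv,$$
where $U,G,H^0$ are independent. The vector $v$ is deterministic and supported on the first $i-1$ coordinates. Since $vv^T\le\operatorname{Cov}(Y_{<i})$ on those coordinates, $\|v\|_2^2\le\kappa$.

Let $U'$ be an independent copy of $U$, and put $H'=H^0+U'v$ and $\tau'=\tau(H')$. Then $\tau'$ has the law of $\tau$ and is independent of $Y_i$. We claim that
$$\mathbb E|\tau-\tau'|\le n^{-\eta}\qquad\text{for some }\eta=\eta(\kappa)>0. \tag{15}$$
We have $\|\tau\|_2\le\|\max_jH_j^2\|_2\le C\ell$. So, by Cauchy–Schwarz, events of probability at most $n^{-c}$ may be ignored in proving (15).

Suppose first that $m\ge\sqrt n$. Choose $t$ with $\nu(t)=m$, and let $u=n^{-1/8}$. By (12) and (13),
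$$\mathbb P(|\tau-t|>u)\le2e^{-cmu^2}\le2e^{-cn^{1/4}},$$
and (15) follows.

Suppose now that $m<\sqrt n$. Then $(n-1)p_{s_0}(1)\le\nu(s_0)\le3\sqrt n$, which forces $s_0\ge\ell/2$. With $\varepsilon=n^{-1/(16\kappa)}$, every coordinate satisfies $\mathbb P(H_j^2>s_0)\le\varepsilon^4$. The set $J=\{j:|v_j|>\varepsilon\}$ has at most $\kappa\varepsilon^{-2}$ elements. Thus, outside an event of probability $2\kappa\varepsilon^2+2e^{-c\ell^2}$,
$$H_j^2,\ (H_j')^2\le s_0<\min(\tau,\tau')\qquad\text{for all }j\in J .$$
In that case, deleting the coordinates in $J$ changes neither threshold. Hence $|\sqrt\tau-\sqrt{\tau'}|\le\varepsilon|U-U'|$, and (15) follows again.

**Step 3: the effect of dependence.** Let $P_s$ be as in Lemma 3; it is a function of $U$. Since $\tau$ and $\tau'$ have the same law,
$$\mathcal D:=\mathbb E(Y_i^2-\tau)_+-\mathbb E\psi_\tau(a)=\int_0^\infty\mathbb E\big[(P_s-\mathbb EP_s)(\mathbf 1_{\tau\le s}-\mathbf 1_{\tau'\le s})\big]\,ds .$$
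Lemma 3 gives $\operatorname{Var}P_s\le C\delta^4s\,e^{-s/(a(1+\rho^2))}$. By (14), the range $s\le s_0$ contributes at most $C\delta^2\ell e^{-c\ell^2}$. By Cauchy–Schwarz, the range $s>s_0$ contributes at most
$$\Big(\int_{s_0}^\infty\operatorname{Var}P_s\,ds\Big)^{1/2}\big(\mathbb E|\tau-\tau'|\big)^{1/2}.$$
Now use (15), $1/(1+\rho^2)\ge1-\rho^2$ and $e^{-s_0/(2a)}\ge n^{-C}$. This gives
$$\mathcal D\le C\delta^2\ell\,n^{-\eta/2}\,e^{\rho^2s_0/2}\,e^{-s_0/(2a)}. \tag{16}$$

**Step 4: the effect of averaging the variances.** Let $c\le s\le s_1$. By (6), $\psi_s''(\lambda)\ge ce^{-s/(2a)}$ whenever $\lambda\in[1,\kappa]$ and $|\lambda-a|\le1/\ell$. Since $\psi_s$ is convex, Taylor's formula gives
$$\mathbb E\psi_s(\Lambda)-\psi_s(a)\ge ce^{-s/(2a)}\,\mathbb E\min(|\Lambda-a|,1/\ell)^2\ge c\,\delta^2\ell^{-2}e^{-s/(2a)} .$$
For all other $s$, the left side is nonnegative. By (14),
$$\mathbb E\psi_\tau(\Lambda)-\mathbb E\psi_\tau(a)\ge\delta^2\ell^{-C}e^{-s_0/(2a)}. \tag{17}$$
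If $\rho^2s_0\le\eta\ell/2$, then $e^{\rho^2s_0/2}\le n^{\eta/4}$. In this case (16) and (17) prove (11) for large $n$.

**Step 5: the remaining case.** Suppose $\rho^2s_0>\eta\ell/2$. Then $s_0\ge c\ell$ and $\delta^2\ge\rho^2\ge c$. Since
$$\mathbb E(\Lambda-a)_+=\tfrac12\mathbb E|\Lambda-a|\ge\delta^2/(2\kappa),$$
there is $c_1=c_1(\kappa)>0$ with $\mathbb P(\Lambda\ge a+c_1)\ge c_1$. Use (14), the inequality $\psi_s\ge p_{s+1}$, and the standard lower bound for the normal tail:
$$\mathbb E\psi_\tau(\Lambda)\ge\tfrac{c_1}2\,\psi_{s_1}(a+c_1)\ge\ell^{-C}e^{-s_0/(2(a+c_1))}\ge n^{c}e^{-s_0/(2a)} .$$
On the other hand,
$$\mathbb E(Y_i^2-\tau)_+\le\psi_{s_0}(a)+s_0\,\mathbb P(\tau\le s_0)\le Ce^{-s_0/(2a)} .$$
This proves (11) for large $n$, and with it Theorem A. ∎

## 6. Measures on the sphere

In [V], signals are normalized to lie on a unit sphere. Our results transfer to the Euclidean sphere through the identity
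$$R_m(y/\|y\|_2)=\int_0^\infty e^{-\beta\|y\|_2^2}R_m(y)\,d\beta .$$
The weight $e^{-\beta\|y\|_2^2}$ replaces $\Sigma$ by $\Sigma(I+2\beta\Sigma)^{-1}$. This does not increase the condition number, and the normalizing constant is the same for $X$ and $Y$. Hence Theorem A, the inequality $\mathbb ER_{m+2}(X)\le\mathbb ER_m(Y)$, the factor $6$, and the case $m=n-1$ all hold with $X/\|X\|_2$ and $Y/\|Y\|_2$ in place of $X$ and $Y$.

## References

[B] A. S. Bandeira, *Ten lectures and forty-two open problems in the mathematics of data science*, lecture notes, MIT, 2015.

[CDP] W.-K. Chen, N. Dafnis, G. Paouris, *Improved Hölder and reverse Hölder inequalities for Gaussian random vectors*, arXiv:1306.2410.

[GJL] M. Gao, Z. Ji, C. Liu, *A correlation-gap bound for nonlinear Gaussian PCA*, arXiv:2607.15035.

[GLSW] Y. Gordon, A. Litvak, C. Schütt, E. Werner, *On the minimum of several random variables*, Proc. Amer. Math. Soc. 134 (2006), 3665–3675.

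[H] W. Hoeffding, *On the distribution of the number of successes in independent trials*, Ann. Math. Statist. 27 (1956).

[K] D. Kunisky, *A revision of Litvak's conjecture on Gaussian minima and a volumetric zone conjecture*, arXiv:2605.02023.

[LT] A. E. Litvak, K. Tikhomirov, *Order statistics of vectors with dependent coordinates, and the Karhunen–Loève basis*, Ann. Appl. Probab. 28 (2018), 2083–2104.

[MO] A. W. Marshall, I. Olkin, *Majorization in multivariate distributions*, Ann. Statist. 2 (1974).

[MZ] S. Mallat, O. Zeitouni, *A conjecture concerning optimality of the Karhunen–Loève basis in nonlinear reconstruction*, arXiv:1109.0489.

[V] J. Vybíral, *Average best $m$-term approximation*, arXiv:1009.1751.

[W] H. Weyl, *Inequalities between the two kinds of eigenvalues of a linear transformation*, Proc. Nat. Acad. Sci. USA 35 (1949).
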